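\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}

\title[Non-spectrality with two contraction ratios]
{Non-spectrality of self-similar measures with two unequal contraction ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_p$ be the self-similar measure generated by two similarities of the line with ratios $r_1\ne r_2$ and weights $p$, $1-p$. Mao and Wu conjectured that $\mu_p$ is never spectral if $r_1+r_2<1$. They proved this for the ratios $(1/2,1/4)$, and for $(1/2,1/3)$ with $p\in[1/3,5/6]$. We show that for every $r_1$ the conjecture has at most countably many exceptions $(r_2,p)$. In particular it holds, for all weights at once, for almost every pair of ratios. For every pair of unequal ratios we show that $\widehat{\mu_p}$ has no real zero, except for countably many $p$. Finally, we prove the conjecture without exception when $r_2=r_1^2$. The first two results come from continuing the parameters into the complex domain, and the third from a rigidity property of the projections onto cylinders.
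\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\R$ and write $e_\lambda(x)=e^{2\pi i\lambda x}$. A set $\Lambda\subseteq\R$ is an {\it orthogonal set} for $\mu$ if the functions $e_\lambda$, $\lambda\in\Lambda$, are mutually orthogonal in $L^2(\mu)$. Equivalently, $\widehat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x)$ vanishes on $(\Lambda-\Lambda)\setminus\{0\}$. If these functions also form a basis, then $\Lambda$ is a {\it spectrum} and $\mu$ is a {\it spectral measure}. The subject goes back to Fuglede \cite{Fug74}, who related the spectrality of Lebesgue measure on a domain to tilings by translations.

Singular continuous spectral measures were discovered by Jorgensen and Pedersen \cite{JP98}. Much is now known about self-similar measures with a single contraction ratio. Hadamard triples produce spectral measures \cite{LW02,DHL19}. The Bernoulli convolutions with an infinite orthogonal set, and those with a spectrum, were determined in \cite{HL08} and \cite{Dai12}. Lu \cite{Lu26} recently showed that, for integer digits and equal weights, spectrality forces the ratio to be the reciprocal of an integer. In all these cases $\widehat\mu$ is an infinite product whose zeros can be read off from the factors. No such formula is available when the ratios differ.

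We study the simplest systems of the latter kind. Let $r_1,r_2,p\in(0,1)$, and let $f_i(x)=r_ix+t_i$, $i=1,2$, have distinct fixed points. By \cite{Hut81} there is a unique probability measure with
\begin{equation}\label{eq:def}
 \mu_p=p\,\mu_p\circ f_1^{-1}+(1-p)\,\mu_p\circ f_2^{-1}.
\end{equation}
It has no atoms, and its support is the attractor $K=f_1(K)\cup f_2(K)$. Two such systems with the same ratios are affinely conjugate, so spectrality depends only on $(r_1,r_2,p)$. The same is true of
\[
 n^*(r_1,r_2,p)=\sup\{\#\Lambda:\Lambda\text{ is an orthogonal set for }\mu_p\}.
\]
As $L^2(\mu_p)$ is infinite-dimensional, $\mu_p$ is non-spectral whenever $n^*<\infty$.

Suppose that $r_1+r_2<1$, and let $r_1^s+r_2^s=1$. He, Kang, Tang and Wu \cite{HKTW18} showed that a spectrum of Beurling dimension $s$ can exist only if $p=r_1^s$. Mao and Wu \cite{MW26b} proved that spectrality alone forces $p=r_1^s$ when $\log r_1/\log r_2$ is rational. Following their numerical study \cite{MW26a}, they also proved non-spectrality in two cases: for $(r_1,r_2)=(1/2,1/4)$ with any $p$, which includes the {\it golden-mean measure}, and for $(r_1,r_2)=(1/2,1/3)$ with $p\in[1/3,5/6]$. They proposed the following.

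\begin{conj}[\cite{MW26b}]\label{conj}
If $r_1\ne r_2$ and $r_1+r_2<1$, then $\mu_p$ is non-spectral for every $p\in(0,1)$.
\end{conj}

To our knowledge, $(1/2,1/4)$ is the only pair of ratios for which the conjecture was known. Our first result proves it for most pairs. No separation condition is needed.

\begin{thm}\label{thm:A}
Fix $r_1\in(0,1)$. There are at most countably many $(r_2,p)\in(0,1)^2$ with $r_2\ne r_1$ and $n^*(r_1,r_2,p)=\infty$.
\end{thm}

\begin{coro}\label{cor:A}
For each $r_1\in(0,1)$ and all but countably many $r_2\in(0,1)$, the measure $\mu_p$ is non-spectral for every $p\in(0,1)$. The same conclusion holds for Lebesgue almost every pair $(r_1,r_2)$.
\end{coro}

If both ratios are prescribed, then for most weights there are not even two orthogonal exponentials.

\begin{thm}\label{thm:B}
Let $r_1\ne r_2$. For each $R>0$, only finitely many $p\in(0,1)$ are such that $\widehat{\mu_p}$ has a zero in $[-R,R]$. Hence $\widehat{\mu_p}$ has no real zero for all but countably many $p$.
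\end{thm}

For the ratios $(1/2,1/3)$, this leaves at most countably many weights undecided outside the interval treated in \cite{MW26b}. The two theorems above do not identify their exceptional parameters. On the curve through $(1/2,1/4)$ given by $r_2=r_1^2$, we can remove the exceptions altogether.

\begin{thm}\label{thm:C}
Let $r_2=r_1^2$ and $r_1+r_2\le1$. Then $\mu_p$ is spectral if and only if $r_1=p=(\sqrt5-1)/2$, in which case it is normalized Lebesgue measure on an interval. In particular, Conjecture~\ref{conj} holds whenever $r_2=r_1^2$.
\end{thm}

The golden-mean theorem of \cite{MW26b} is the case $r_1=1/2$. We do not prove Conjecture~\ref{conj} in full.

The argument of \cite{MW26b} relies on long runs of consecutive integers among the differences of cylinder positions, and these come from the arithmetic of the particular ratios. Our methods are different. If there were uncountably many exceptions to Theorem~\ref{thm:A}, then arbitrarily large orthogonal sets would deform along one holomorphic curve of parameters. A subharmonicity argument carries them to almost every complex point of that curve. For non-real $r_2$, the convex hull of the attractor is typically a polygon without parallel sides, and this bounds the size of orthogonal sets. Theorem~\ref{thm:B} is proved by letting $p$ range over the whole complex plane. For Theorem~\ref{thm:C}, we show that a spectrum forces the translations between cylinders to satisfy Fibonacci relations, as they do for the golden rotation of the circle.

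Section~\ref{sec:complex} introduces the complex parameters. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Sections~\ref{sec:weight} and~\ref{sec:ratio}. Section~\ref{sec:golden} is independent of these and contains the proof of Theorem~\ref{thm:C}. Section~\ref{sec:remarks} discusses the exceptional sets and what remains open.

\section{Complex parameters and a subharmonic function}\label{sec:complex}

In Sections~\ref{sec:complex}--\ref{sec:ratio} we write $a=r_1$, $b=r_2$, $q=1-p$, and normalize $f_1(x)=ax$, $f_2(x)=bx+1$. The function $\Phi(\zeta)=\int e^{\zeta x}\,d\mu_p(x)$ satisfies
\begin{equation}\label{eq:fe}
 \Phi(\zeta)=p\,\Phi(a\zeta)+q\,e^{\zeta}\Phi(b\zeta),\qquad \Phi(0)=1.
\end{equation}
Put $\ell_k=pa^k+qb^k$. In terms of the Taylor series $\Phi(\zeta)=\sum c_k\zeta^k$, this equation reads
\begin{equation}\label{eq:rec}
 c_0=1,\qquad (1-\ell_k)c_k=q\sum_{j<k}\frac{b^jc_j}{(k-j)!}\quad(k\ge1).
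\end{equation}
The recursion makes sense on the open set
\[
 \Omega=\{(a,b,p)\in\C^3:\ |a|<1,\ |b|<1,\ \ell_k\ne1\text{ for all }k\ge1\},
\]
which contains $(0,1)^2\times[0,1]$.

We record a simple majorization. Suppose that $c_0=1$ and
\begin{equation}\label{eq:maj}
 |c_k|\le L\sum_{j<k}|c_j|\frac{\kappa^{k-j}}{(k-j)!}\qquad(k\ge1),
\end{equation}
and choose $\delta>0$ with $L(e^{\kappa\delta}-1)\le1/3$. The partial sums $s_n=\sum_{k\le n}|c_k|\delta^k$ satisfy $s_n\le1+s_{n-1}/3$. Hence
\begin{equation}\label{eq:half}
 \sum_{k\ge1}|c_k|\delta^k\le\tfrac12 .
\end{equation}

\begin{lem}\label{lem:entire}
The recursion \eqref{eq:rec} defines a holomorphic function $\Phi=\Phi_{a,b,p}(\zeta)$ on $\Omega\times\C$ which satisfies \eqref{eq:fe}.
\end{lem}

\begin{proof}
On a compact subset of $\Omega$, the numbers $|1-\ell_k|$ have a positive lower bound, so \eqref{eq:maj} holds with $\kappa=1$ and a uniform $L$. The series therefore defines a holomorphic solution for $|\zeta|<\delta$. Each application of \eqref{eq:fe} multiplies the radius by $1/\max(|a|,|b|)$.
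\end{proof}

Call a set $\Lambda\subseteq\C$ {\it $\Phi$-orthogonal} if $\Phi(z-z')=0$ for every ordered pair of distinct $z,z'\in\Lambda$. For real parameters, a set $\Lambda\subseteq\R$ is orthogonal for $\mu_p$ exactly when $2\pi i\Lambda$ is $\Phi$-orthogonal.

We shall use the local description of analytic curves; see \cite[\S\S3 and 6]{Chi89}. Let $X$ be an analytic subset of an open set in $\C\times\C^N$, and suppose that $(t_0,z_0)\in X$ is isolated in $X\cap\{t=t_0\}$. Then, near $(t_0,z_0)$, the set $X$ consists of this point and finitely many (possibly no) branches
\begin{equation}\label{eq:puiseux}
 s\longmapsto(t_0+s^m,z(s)),\qquad m\ge1,\quad z\text{ holomorphic},\quad z(0)=z_0 .
\end{equation}

The next lemma is a variant of the theorem of Julia, Lelong and Tsuji on the values omitted by an implicit function; see \cite{Ere06} for its history.

\begin{lem}\label{lem:sub}
Let $D\subseteq\C$ be a domain, and let $X$ be a closed analytic subset of $D\times\C^N$ whose fibres over $D$ are discrete. Let $X'$ be the set of non-isolated points of $X$. Assume that, over each compact subset of $D$, the coordinates $z_1,\dots,z_N$ are bounded away from $0$ on $X'$. Then
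\[
 u(t)=\sup\Big\{-\sum_{j=1}^N\log|z_j|:\ (t,z)\in X'\Big\},\qquad \sup\varnothing=-\infty,
\]
is subharmonic or identically $-\infty$. In particular, if $X'\neq\varnothing$, then $X$ has a non-empty fibre over almost every $t\in D$.
\end{lem}

\begin{proof}
Write $w(z)=-\sum\log|z_j|$. The set $X'$ is closed. By the hypothesis, over a compact subset of $D$ the function $w$ is bounded above on $X'$, and each set $X'\cap\{w\ge-M\}$ is compact. So $u<+\infty$, the supremum is attained whenever it is finite, and $u$ is upper semicontinuous.

Suppose that $u(t_0)=w(z_0)$ with $(t_0,z_0)\in X'$. There is a branch \eqref{eq:puiseux} through this point, and it lies in $X'$. Since $w(z(s))$ is harmonic, for small $r>0$ we have
\[
 u(t_0)=\int_0^{2\pi}w(z(re^{i\theta}))\,\frac{d\theta}{2\pi}
 \le\int_0^{2\pi}u(t_0+r^me^{im\theta})\,\frac{d\theta}{2\pi}.
\]
This is the local submean inequality. A subharmonic function which is not identically $-\infty$ is finite almost everywhere, and the last assertion follows.
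\end{proof}

\section{Varying the weight}\label{sec:weight}

A real zero $\xi$ of $\widehat{\mu_p}$ comes with the zero $-\xi$. It therefore gives a solution of
\begin{equation}\label{eq:common}
 \Phi_{a,b,p}(\zeta)=\Phi_{a,b,p}(-\zeta)=0 .
\end{equation}

\begin{prop}\label{prop:isolated}
Fix distinct $a,b\in(0,1)$. Every solution $(p,\zeta)\in[0,1]\times\C$ of \eqref{eq:common} is isolated among the solutions in $\C^2$.
\end{prop}

\begin{proof}
Interchanging the two maps gives
\[
 \Phi_{b,a,q}(\zeta)=e^{\zeta/(1-a)}\,\Phi_{a,b,p}\Big(-\frac{1-b}{1-a}\,\zeta\Big),
\]
first for real $p$ and then by analytic continuation. So we may assume that $b<a$.

{\it Step 1: the poles in $p$.} We have
\[
 1-\ell_k=(a^k-b^k)(p_k-p),\qquad p_k=\frac{1-b^k}{a^k-b^k}.
\]
The formula
\[
 p_k-1=\int_a^1(x/a)^{k-1}\,dx\Big/\int_b^a(x/a)^{k-1}\,dx
\]
shows that $1<p_1<p_2<\cdots$. Also $a^kp_k\to1$, so there is $\theta>1$ with $p_{k+1}\ge\theta^2p_k$ for all $k$.

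By \eqref{eq:rec}, each $c_j$ is a rational function of $p$ with at most simple poles at $p_1,\dots,p_j$. If $c_k$ is regular at $p_k$, then so is every $c_j$. Let $J$ be the set of $k$ for which $c_k$ has a pole at $p_k$, and put
\[
 \Psi(p,\zeta)=\Phi_{a,b,p}(\zeta)\prod_{k\in J}(1-p/p_k).
\]
The Taylor coefficients of $\Psi$ in $\zeta$ are entire functions of $p$. By Lemma~\ref{lem:entire} and the maximum principle on the circles $|p|=R_n:=\sqrt{p_np_{n+1}}$, the function $\Psi$ is holomorphic on $\C^2$. For no $p$ is $\Psi(p,\cdot)$ identically zero. Hence
\[
 X=\{(p,\zeta):\Psi(p,\zeta)=\Psi(p,-\zeta)=0\}
\]
has discrete fibres. We must prove that $X'=\varnothing$.

{\it Step 2: $X'$ does not meet the line $\zeta=0$.} The only points of $X$ on this line are $(p_k,0)$ with $k\in J$. Near such a point,
\[
 (p-p_k)\Phi=G(\zeta)+(p-p_k)H(p,\zeta),
\]
where $G,H$ are holomorphic, $H(p,0)=1$, and $G(\zeta)=\gamma\zeta^k(1+d\zeta+\cdots)$ with $\gamma\ne0$. By the implicit function theorem, the zero set of $\Psi$ is locally a graph $p=p_k+\psi(\zeta)$, and $\psi(\zeta)=-\gamma\zeta^k+\cdots$. It suffices to show that $\psi$ is not an even function, for then $\psi(\zeta)=\psi(-\zeta)$ has an isolated solution at $0$.

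This is clear if $k=1$. If $k\ge2$, then $H(p,\zeta)=1+c_1(p)\zeta+O(\zeta^2)$, and so
\[
 \psi(\zeta)=-\gamma\zeta^k\big(1+(d-c_1)\zeta+O(\zeta^2)\big).
\]
Here and in the rest of this step, everything is evaluated at $p=p_k$, where $\ell_k=1$ and $q\ne0$. From \eqref{eq:rec} we get $c_1=q/(1-\ell_1)$ and $d=qb^k/(1-\ell_{k+1})$. Moreover,
\[
 (1-\ell_{k+1})-b^k(1-\ell_1)=(\ell_k-\ell_{k+1})-b^k(\ell_0-\ell_1)=p(1-a)(a^k-b^k)\ne0 .
\]
Thus $d\ne c_1$. Both $\zeta^k$ and $\zeta^{k+1}$ occur in $\psi$, so $\psi$ is not even.

{\it Step 3: Liouville's theorem.} Since $X'$ is closed, Step~2 shows that Lemma~\ref{lem:sub} applies with $D=\C$ and $N=1$. Let $u$ be the resulting function. On the circle $|p|=R_n$ we have $|p_k-p|\ge(1-\theta^{-1})|p|$ for every $k$. Together with $a^k-b^k\ge(1-b/a)a^k$, this gives
\[
 \frac{|q|}{|1-\ell_k|}\le La^{-k},
\]
with $L$ independent of $k$ and $n$. As $b<a$, it follows that \eqref{eq:maj} holds with $\kappa=1/a$. By \eqref{eq:half} there is $\delta>0$, independent of $n$, such that $\Phi$ has no zero in $|\zeta|\le\delta$ when $|p|=R_n$.

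So $u\le-\log\delta$ on all these circles, and hence on $\C$ by the maximum principle. A subharmonic function on $\C$ which is bounded above is constant. For $p=1$ we have $\Phi\equiv1$, so $u(1)=-\infty$. Therefore $u\equiv-\infty$ and $X'=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The solutions of \eqref{eq:common} in $[0,1]\times2\pi i[-R,R]$ form a compact set. By Proposition~\ref{prop:isolated}, all its points are isolated, so it is finite. Other choices of $t_1,t_2$ only rescale the zeros, by a factor independent of $p$.
\end{proof}

\section{Varying a contraction ratio}\label{sec:ratio}

In this section $a\in(0,1)$ is fixed, while $b$ and $p$ may be complex.

\subsection{Orthogonal sets for a non-real ratio}
Let $\mathcal N$ be the set of $b$ in the unit disc such that $b$ is real, or
\[
 \frac{b^j-b^l}{b^{j'}-b^{l'}}\in\R
\]
for some four distinct integers $j,l,j',l'\ge0$. Each of these quotients is a non-constant rational function of $b$. Hence $\mathcal N$ has planar measure zero.

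The next proposition follows the classical principle that the zeros of an exponential sum gather along the normals to the sides of its indicator diagram; see \cite{Lev80}.

\begin{prop}\label{prop:bounded}
Each $(b_0,p_0)\in(0,1)^2$ has a neighbourhood $W\subseteq\C^2$, with $\{a\}\times W\subseteq\Omega$, which has the following property. If $(b,p)\in W$ and $b\notin\mathcal N$, then the $\Phi_{a,b,p}$-orthogonal sets have bounded cardinality.
\end{prop}

\begin{proof}
Put $v_0=0$, $v_m=1+b+\dots+b^{m-1}$ and $v_\infty=1/(1-b)$, so that
\begin{equation}\label{eq:v}
 v_{m+l}-v_m=b^mv_l .
\end{equation}
Take $W$ relatively compact in $\{(b,p):(a,b,p)\in\Omega,\ bpq\ne0\}$, and so small that $\re v_m\ge1/2$ on $W$ for all $m\ge1$.

{\it Step 1: an upper bound.} Let $h(\zeta)=\sup_{m\ge0}\re(\zeta v_m)\ge0$. Then $h(a\zeta)=ah(\zeta)\le h(\zeta)$. By \eqref{eq:v},
\begin{equation}\label{eq:h}
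 \re\zeta+h(b\zeta)=\sup_{m\ge1}\re(\zeta v_m)\le h(\zeta).
\end{equation}
So $g=|\Phi|e^{-h}$ satisfies $g(\zeta)\le(|p|+|q|)\max\{g(a\zeta),g(b\zeta)\}$. Iterating until the argument is in the unit disc, we find a constant $L$ such that, throughout $W$,
\begin{equation}\label{eq:upper}
 |\Phi(\zeta)|\le L(1+|\zeta|)^Le^{h(\zeta)}\qquad(\zeta\in\C).
\end{equation}

{\it Step 2: a limit function.} The set $\Sigma=\{\zeta:\sup_{m\ge1}\re(\zeta v_m)<0\}$ is an open convex cone containing $-1$. Let $\Pi_n(\zeta)=p^{-n}\Phi(a^{-n}\zeta)$. By \eqref{eq:fe},
\[
 \Pi_n(\zeta)-\Pi_{n-1}(\zeta)=p^{-n}q\,e^{a^{-n}\zeta}\,\Phi(ba^{-n}\zeta).
\]
By \eqref{eq:h} and \eqref{eq:upper}, these differences decay doubly exponentially in $n$ on compact subsets of $\Sigma$. Thus $\Pi_n$ converges locally uniformly on $\Sigma$ to a holomorphic function $\Pi$.

At $\zeta=-1$ the convergence is uniform on $W$, so $\Pi(-1)$ is continuous in $(b,p)$. At $(b_0,p_0)$, the number $\Pi_0(-1)$ and all the differences are positive. After shrinking $W$, we therefore have $\Pi(-1)\ne0$ on $W$. From now on we fix $(b,p)\in W$ with $b\notin\mathcal N$.

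{\it Step 3: regular directions.} Let $\zeta\ne0$. Since $b$ is not real, the numbers
\[
 \re(\zeta v_m)-\re(\zeta v_\infty)=-\re(\zeta v_\infty b^m)
\]
take both signs. They also tend to $0$. So $\re(\zeta v_m)$ attains a maximum and a minimum, and $\re(\zeta v_\infty)$ lies strictly between them. Call $\zeta$ {\it regular} if the maximum is attained for only one $m$.

At least one of $\zeta$ and $-\zeta$ is regular. Otherwise there would be four distinct indices for which $\zeta(v_j-v_l)$ and $\zeta(v_{j'}-v_{l'})$ are both purely imaginary. Their quotient $(b^j-b^l)/(b^{j'}-b^{l'})$ would then be real, contrary to $b\notin\mathcal N$.

{\it Step 4: zeros in a regular direction.} Let $\zeta_0$ be regular, with maximum at $m$. There are $\eta>0$ and a disc $U$ centred at $\zeta_0$ such that
\[
 \re\big(\zeta(v_m-v_l)\big)\ge\eta\qquad(\zeta\in U,\ l\ne m).
\]
By \eqref{eq:v}, $b^mU\subseteq\Sigma$. Iterating \eqref{eq:fe} in its last term gives
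\[
 e^{-\zeta v_m}\Phi(\zeta)=q^m\Phi(b^m\zeta)+\sum_{j<m}pq^je^{\zeta(v_j-v_m)}\Phi(ab^j\zeta).
\]
For $\zeta\in U$ and $j<m$, \eqref{eq:v} shows that $h(b^j\zeta)=\re(\zeta(v_m-v_j))$. Hence
\[
 \re\big(\zeta(v_j-v_m)\big)+h(ab^j\zeta)\le-(1-a)\eta .
\]
Now replace $\zeta$ by $a^{-n}\zeta$ and use \eqref{eq:upper}. We obtain
\[
 p^{-n}\exp(-a^{-n}\zeta v_m)\,\Phi(a^{-n}\zeta)\longrightarrow q^m\Pi(b^m\zeta)
\]
locally uniformly on $U$. The limit is not identically zero, since $\Sigma$ is connected and $\Pi(-1)\ne0$. By Hurwitz's theorem, for a smaller disc $U'$ about $\zeta_0$, the number of zeros of $\Phi$ in $a^{-n}U'$ is bounded independently of $n\ge0$.

{\it Step 5: counting.} The set $Z=\{\zeta:\Phi(\zeta)=\Phi(-\zeta)=0\}$ is symmetric about $0$. By Step~3, the annulus $\mathcal A=\{a/2\le|\zeta|\le1\}$ is covered by finitely many discs of the form $\pm U'$. So there is an integer $k$ such that $Z$ has at most $k$ points in each $a^{-n}\mathcal A$, $n\ge0$, and at most $k$ points in the closed unit disc. Consequently $Z$ has at most $k$ points in any annulus $\{d/2\le|\zeta|\le d\}$.

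Let $\Lambda$ be a finite $\Phi$-orthogonal set of diameter $d=|z'-z''|>0$, where $z',z''\in\Lambda$. For every $z\in\Lambda$, one of $z-z'$ and $z-z''$ has modulus in $[d/2,d]$, and this difference belongs to $Z$. Hence $\#\Lambda\le2k$.
\end{proof}

\subsection{Deformation of orthogonal sets}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Y$ be the analytic set of all $(b,p,\zeta)$ with $(a,b,p)\in\Omega$ which satisfy \eqref{eq:common}. Let $Y_0$ consist of the points of $Y$ with $b,p\in(0,1)$ and $b\ne a$.

By Proposition~\ref{prop:isolated}, each point of $Y_0$ is isolated in its slice $\{b=\mathrm{const}\}$ of $Y$. So the description \eqref{eq:puiseux} applies there with $t=b$. Away from $s=0$, a branch \eqref{eq:puiseux} is a countable union of holomorphic graphs over discs. By the Lindel\"of property, $Y_0$ is therefore covered by a countable set $Y_1$ and countably many graphs
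\[
 \Gamma_j=\{(b,P_j(b),Z_j(b)):b\in D_j\}\subseteq Y,
\]
where $P_j$ and $Z_j$ are holomorphic on a disc $D_j$.

Consider all the functions $P_j-P_k$ and $Z_j-Z_k-Z_l$. Each is defined on an intersection of discs, which is connected. Let $E$ consist of the zeros of those which do not vanish identically, together with the $b$-coordinates of the points of $Y_1$. Then $E$ is countable. For each $b\in E\cap(0,1)$ with $b\ne a$, Theorem~\ref{thm:B} gives $n^*(a,b,p)=1$ for all but countably many $p$. So it is enough to prove that
\[
 n^*(a,b_0,p_0)<\infty\qquad\text{whenever } b_0\in(0,1)\setminus(E\cup\{a\})\text{ and }p_0\in(0,1).
\]

Suppose that this fails for some $(b_0,p_0)$. Every point $(b_0,p_0,\zeta)\in Y$ lies on some $\Gamma_j$. As $b_0\notin E$, all the corresponding functions $P_j$ have the same germ $P$ at $b_0$. Let $W$ be as in Proposition~\ref{prop:bounded}, and fix a disc $D$ about $b_0$ on which $P$ is holomorphic and $(b,P(b))\in W$. Write $\Phi_b=\Phi_{a,b,P(b)}$. For $N\ge1$, with the convention $z_0=0$, put
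\[
 X_N=\{(b,z)\in D\times\C^N:\ \Phi_b(z_j-z_k)=0\text{ for all }j\ne k\text{ in }\{0,\dots,N\}\}.
\]
Since $\Phi_b(0)=1$, the fibres of $X_N$ are discrete, and the coordinates $z_1,\dots,z_N$ are bounded away from $0$ over compact subsets of $D$.

By assumption there is an orthogonal set with $N+1$ elements, and we may translate it so that it contains $0$. It gives a point $(b_0,\zeta_1,\dots,\zeta_N)\in X_N$. Each of the points $(b_0,p_0,\zeta_j)$ and $(b_0,p_0,\zeta_j-\zeta_k)$, $j\ne k$, lies on one of our graphs. Denote the last coordinates of these graphs by $z_j(b)$ and $z_{jk}(b)$. The function $z_j-z_k-z_{jk}$ vanishes at $b_0\notin E$, so it vanishes near $b_0$. Thus $(b,z_1(b),\dots,z_N(b))\in X_N$ for all $b$ near $b_0$, and $X_N'\ne\varnothing$.

By Lemma~\ref{lem:sub}, $X_N$ has a non-empty fibre over almost every $b\in D$. The disc $D$ does not depend on $N$, so we can choose $b\in D\setminus\mathcal N$ over which every $X_N$ has a non-empty fibre. For a point of such a fibre, $z_0,\dots,z_N$ are distinct, because $\Phi_b(0)=1$. So there are arbitrarily large $\Phi_b$-orthogonal sets, which contradicts Proposition~\ref{prop:bounded}.
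\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
The first assertion is immediate from Theorem~\ref{thm:A}. The triples which admit an orthogonal set of $N$ points in $[-R,R]$ form a closed subset of $(0,1)^3$, so $\{n^*=\infty\}$ is a Borel set. Its projection to the $(r_1,r_2)$-plane is therefore Lebesgue measurable. This projection meets each line $r_1=\mathrm{const}$ in a countable set, and so it is null by Fubini's theorem.
\end{proof}

\section{The ratios $\rho$ and $\rho^2$}\label{sec:golden}

Throughout this section,
\[
 f_1(x)=\rho x,\qquad f_2(x)=\rho^2x+1,\qquad \rho+\rho^2\le1,\qquad \alpha=\frac{\sqrt5-1}2,
\]
and $\mu=\mu_p$ is assumed to have a spectrum $\Lambda$.

\subsection{Cylinder projections}
For a bounded operator $X$ on $L^2(\mu)$, call $\langle Xe_{\lambda'},e_\lambda\rangle$ its $(\lambda,\lambda')$ entry. As in \cite{Fug74}, the spectrum defines a unitary group by $U_te_\lambda=e^{-2\pi it\lambda}e_\lambda$. Put $\tau_tX=U_tXU_t^*$. The maps $\tau_t$ form a commutative group of $*$-automorphisms, and $\tau_t$ multiplies the $(\lambda,\lambda')$ entry by $e^{-2\pi it(\lambda-\lambda')}$. In particular, $\tau_t$ preserves the diagonal.

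We write $X\cdot Y$ for the product of operators. By a projection we mean an orthogonal projection, and $P\perp P'$ means $P\cdot P'=0$. Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(a)] If $X\le Y$ are self-adjoint and have the same diagonal, then $X=Y$. In particular, $X\le\tau_tX$ implies $X=\tau_tX$.
\item[(b)] If $P\le P'+P_1+\dots+P_k$ for projections with $P\perp P_j$ for all $j$, then $P\le P'$.
\end{itemize}
Fact (a) holds because a positive operator with zero diagonal vanishes. For (b), compress the inequality to the range of $P$.

Let $Q_n$ be multiplication by the indicator of $\rho^nK$, so that $Q_0=I$. The sets $f_1(K)$ and $f_2(K)$ have at most one common point, and $\mu$ has no atoms. So the restrictions of $\mu$ to $\rho^nK$ and to $f_2(K)$ are $p^n\mu\circ f_1^{-n}$ and $(1-p)\mu\circ f_2^{-1}$. Thus $Q_n$ has entries $p^n\widehat\mu(\rho^n(\lambda-\lambda'))$, and
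\[
 I-Q_1=\frac{1-p}{p^2}\,\tau_1Q_2 .
\]
Both $I-Q_1$ and $\tau_1Q_2$ are non-zero projections, so $1-p=p^2$ and $p=\alpha$. This recovers the weight restriction of \cite{MW26b} in the present case.

Put $T_n=\tau_{\rho^n}$. The identity $\widehat\mu(\xi)=p\,\widehat\mu(\rho\xi)+p^2e^{-2\pi i\xi}\widehat\mu(\rho^2\xi)$ now gives, entry by entry,
\begin{equation}\label{eq:Q}
 Q_n=Q_{n+1}+T_nQ_{n+2}\qquad(n\ge0).
\end{equation}
As was noted in \cite{MW26a} for $\rho=1/2$,
\begin{equation}\label{eq:nonzero}
 \text{the $(\lambda,\lambda')$ entries of $Q_n$ and $Q_{n+1}$ are never both zero.}
\end{equation}
Indeed, by \eqref{eq:Q} the same entry of every later $Q_j$ would vanish, whereas $\widehat\mu(\rho^j(\lambda-\lambda'))\to1$.

\subsection{A rigidity lemma}
Put $T=T_0$ and $[k]=1+T+\dots+T^{k-1}$, where $1$ is the identity automorphism. The lemma below is an operator version of one step of Rauzy induction \cite{Rau79} for a rotation. One should picture \eqref{eq:tile} as a decomposition of the space into two towers, of heights $N$ and $N'$. The conclusion will show that the second tower lies immediately above or immediately below the first.

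\begin{lem}\label{lem:rigid}
Let $N>N'\ge1$ be integers and let $V$ be one of the maps $\tau_t$. Let $B\perp C$ be projections such that $C\le\tau_sB$ for some $s$, and put $A=B+C$. Suppose that
\begin{equation}\label{eq:tile}
 I=[N]A+V[N']B .
\end{equation}
Then, with $S=VT^{N'}$ and $S'=VT^{-N}$,
\[
 (S-1)(S'-1)B=(S-1)(S'-1)C=0 .
\]
\end{lem}

\begin{proof}
{\it Step 1: orthogonality relations.} Projections with sum $I$ are mutually orthogonal. So \eqref{eq:tile} gives
\begin{equation}\label{eq:o1}
 A\perp T^kA\quad(0<|k|<N),\qquad A\perp VT^kB\quad(-N<k<N').
\end{equation}
Applying $1-T$ to \eqref{eq:tile}, we get
\begin{equation}\label{eq:diff}
 A+VB=T^NA+SB .
\end{equation}
Since $N'<N$ and $B\le A$, we have $VB\perp SB$. By (b), it follows that $SB\le A$ and $VB\le T^NA$.

Hence $T^kVB\le T^{k-N'}A$ for every $k$. By \eqref{eq:o1}, the right side is orthogonal to $T^NA$ when $0<|k-N-N'|<N$. This condition holds for $k=N$ and for $k=2N$. Therefore
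\begin{equation}\label{eq:o2}
 B\perp T^NB,\qquad B\perp T^{2N}B,\qquad B\perp VT^{N'-N}B,
\end{equation}
where the last relation comes from \eqref{eq:o1}. Because $C\le\tau_sB$, all three relations remain true with $C$ in place of $B$.

{\it Step 2: a splitting of $C$.} We have $S'B\le A$, so $R=A-S'B$ is a projection. By \eqref{eq:diff},
\[
 A=R+S'B,\qquad T^{-N}A=R+S'T^{N'}B .
\]
Both sums are orthogonal, and $S'B\perp S'T^{N'}B$. Thus $R=A\cdot T^{-N}A$. Expanding $A=B+C$ and using \eqref{eq:o2}, we find
\[
 R=C\cdot T^{-N}B+B\cdot T^{-N}C .
\]
Hence $C\cdot R=C\cdot T^{-N}B$, and so $C\cdot R\cdot B=0$. As $R\le B+C$, this gives $C\cdot R=C\cdot R\cdot C$. In particular $C$ commutes with $R$, and both terms in the last display are projections. We name them by writing
\[
 R=C_1+T^{-N}C_2,\qquad C_1=C\cdot T^{-N}B,\qquad C_2=T^NB\cdot C .
\]

If a product of two projections is a projection, then it lies below both factors. So $C_1,C_2\le C$. Moreover $C_1\perp C_2$, since $T^{-N}B\perp T^NB$. Thus $C_1+C_2\le C$. The operators $C_1+C_2$, $R=A-S'B$ and $C=A-B$ have the same diagonal, so (a) gives
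\[
 C=C_1+C_2 .
\]
Now $S'B=A-R$, and $SB=A-T^NR$ by \eqref{eq:diff}. Subtracting $B=A-C$ from each, we obtain
\begin{equation}\label{eq:two}
 (S'-1)B=(1-T^{-N})C_2,\qquad (S-1)B=(1-T^N)C_1 .
\end{equation}

{\it Step 3: invariance of $C_1$ and $C_2$.} Apply $S-1$ to the first identity in \eqref{eq:two} and $S'-1$ to the second. Comparing the results gives
\begin{equation}\label{eq:inv}
 (1-T^N)\big((S'-1)C_1+T^{-N}(S-1)C_2\big)=0 .
\end{equation}
With $G=S'C_1+T^{-N}SC_2\ge0$, this says that $R+T^NG=G+T^NR$. Consequently
\[
 C_1\le R\le S'C_1+VT^{N'-N}C_2+T^NC_1+C_2 .
\]
By \eqref{eq:o2} for $C$, and because $C_1\perp C_2$, the projection $C_1$ is orthogonal to each of the last three terms. So $C_1\le S'C_1$ by (b), and $C_1=S'C_1$ by (a).

Now \eqref{eq:inv} reduces to $C_2+T^NSC_2=SC_2+T^NC_2$. As $C_2\perp T^NC_2$, the same two facts give $C_2=SC_2$. Thus $(S-1)(S'-1)$ annihilates $C=C_1+C_2$. By \eqref{eq:two}, it also annihilates $B$.
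\end{proof}

\subsection{Fibonacci relations}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $r_1=p=\alpha$, then normalized Lebesgue measure on the convex hull of $K$ satisfies \eqref{eq:def}, and this measure is spectral. Conversely, let $\Lambda$ be a spectrum. We have seen that $p=\alpha$, and it remains to show that $\rho=\alpha$.

Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers. We prove by induction that, for every $n\ge2$,
\begin{equation}\label{eq:ind}
 I=[F_{n+1}]Q_n+V_n[F_n]Q_{n+1},\qquad V_n\in\{T_{n-1},\ T^{F_{n-1}}T_{n-1}\},
\end{equation}
and that
\begin{equation}\label{eq:V}
 V_n\in\{T^{F_{n+1}},\ T^{-F_n}\}.
\end{equation}
For $n=2$, \eqref{eq:Q} gives $I=(1+T)Q_2+T_1Q_3$, which is \eqref{eq:ind}.

Assume \eqref{eq:ind} for some $n\ge2$. Lemma~\ref{lem:rigid} applies with
\[
 N=F_{n+1},\qquad N'=F_n,\qquad V=V_n,\qquad B=Q_{n+1},\qquad C=T_nQ_{n+2}\le T_nB .
\]
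Write $S=\tau_\sigma$ and $S'=\tau_{\sigma'}$. By the lemma and \eqref{eq:nonzero}, any $\lambda,\lambda'\in\Lambda$ satisfy $\sigma(\lambda-\lambda')\in\Z$ or $\sigma'(\lambda-\lambda')\in\Z$. If the union of two equivalence relations contains all pairs, then one of them does. Hence $S=1$ or $S'=1$, which is \eqref{eq:V}.

If $V_n=T^N$, then \eqref{eq:tile} becomes $I=[N+N']B+[N]C$. If $V_n=T^{-N'}$, then applying $T^{N'}$ to \eqref{eq:tile} gives $I=[N+N']B+T^{N'}[N]C$. In either case we have \eqref{eq:ind} for $n+1$, and the induction is complete.

Combining \eqref{eq:ind} and \eqref{eq:V}, we get $T_{n-1}=T^{k_n}$ with $|k_n|\in\{F_n,F_{n+1}\}$. Fix a non-zero $\delta\in\Lambda-\Lambda$. Then $\rho^{n-1}\delta-k_n\delta\in\Z$. Let $\varepsilon_n\in(-1/2,1/2]$ be congruent to $F_n\delta$ modulo $1$. For all large $n$,
\begin{equation}\label{eq:eps}
 |\delta|\rho^{n-1}\in\{|\varepsilon_n|,\ |\varepsilon_{n+1}|\}.
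\end{equation}
So, for large $n$, either $\varepsilon_n$ or both of $\varepsilon_{n\pm1}$ have modulus at most $|\delta|\rho^{n-2}$. Since $\varepsilon_n\equiv\varepsilon_{n+1}-\varepsilon_{n-1}\pmod 1$, it follows that $\varepsilon_n\to0$. This congruence is therefore an equality for large $n$.

A solution of the Fibonacci recurrence which tends to zero is a multiple of $(-\alpha)^n$. Thus $|\varepsilon_n|=c\,\alpha^n$ for some $c\ge0$ and all large $n$. Substituting this into \eqref{eq:eps} shows that $c>0$ and $\rho=\alpha$.
\end{proof}

\section{Remarks and open questions}\label{sec:remarks}

\subsection{The exceptional sets}
Neither Theorem~\ref{thm:A} nor Theorem~\ref{thm:B} is true without exceptions. For $r_1\ne1/2$, the pair $(r_2,p)=(1-r_1,r_1)$ gives Lebesgue measure on an interval, which is exceptional in both theorems.

Real zeros also occur in the range of Conjecture~\ref{conj}. For $b=a<1/2$ we have
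\[
 \Phi(i\theta)=\prod_{j\ge0}\big(p+qe^{ia^j\theta}\big).
\]
At $(p,\theta)=(1/2,\pi)$ only the first factor vanishes. Its partial derivatives in $p$ and $\theta$ are $2$ and $-i/2$, which are linearly independent over $\R$. By the implicit function theorem, for every $b$ near $a$ there is a weight $p$ near $1/2$ such that $\widehat{\mu_p}$ has a real zero. So Conjecture~\ref{conj} cannot be proved simply by excluding zeros.

\subsection{What remains open}
By Theorem~\ref{thm:A} and symmetry, the set of counterexamples to Conjecture~\ref{conj} meets every plane $r_1=\mathrm{const}$ and every plane $r_2=\mathrm{const}$ in a countable set. By Theorem~\ref{thm:C}, it avoids the surfaces $r_2=r_1^2$ and $r_1=r_2^2$. We have not shown that it is empty, or even countable. The proof of Proposition~\ref{prop:bounded} needs one ratio to stay real, so it does not cover curves along which both ratios vary.

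\begin{ques}
Is $n^*(r_1,r_2,p)$ finite whenever $r_1\ne r_2$ and $r_1+r_2<1$?
\end{ques}

All our arguments use exact orthogonality. They do not decide the question, also raised in \cite{MW26b}, of whether the golden-mean measure or the measures with ratios $(1/2,1/3)$ admit a Fourier frame.

\end{document}
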